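\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\classes}{\mathrm{classes}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}

\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Reversing monotone subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two permutations equivalent if one is obtained from the other by
repeatedly reversing a monotone subsequence of length $k$. We prove that for
$k\ge4$ and $n\ge(k-1)^2+1$ the symmetric group $S_n$ is a single class if $k$
is $2$ or $3$ modulo $4$, and that otherwise its classes are the even and the
odd permutations. The bound on $n$ is that of the Erd\H{o}s--Szekeres theorem
and is best possible. This settles a conjecture of Ma, and strengthens it for
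odd $k$. The best previous bound was $3k^2-4k+3$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Erd\H{o}s and Szekeres~\cite{ES:1935}, a permutation of length
at least $(k-1)^2+1$ has a monotone subsequence of length $k$. Such a
subsequence can be written backwards in the positions that it occupies. The
resulting permutation may have other monotone subsequences, which can be
reversed in turn. This paper determines which permutations can be reached in
this way.

More formally, fix $k$ and consider the equivalence relation on $S_n$
generated by
\begin{equation}
\label{eq:relation}
\cdots a_1\cdots a_2\cdots\ \cdots a_k\cdots \;\equiv\;
\cdots a_k\cdots a_{k-1}\cdots\ \cdots a_1\cdots
\end{equation}
for all $a_1<a_2<\dots<a_k$, where the remaining letters stay in place. For
example, when $k=4$,
\begin{equation}
\label{eq:example}
4312567\equiv 4365217\equiv 1265347\equiv 1765432.
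\end{equation}

This is a \emph{pattern-replacement equivalence}. The best known relation of
this kind is that of Knuth~\cite{Knuth:1970}. The subject was developed
systematically by Linton, Propp, Roby, and West~\cite{LPRW:2012} and by
Kuszmaul~\cite{Kuszmaul:2013} for patterns of length three, and by Kuszmaul and
Zhou~\cite{KZ:2013} for families of longer patterns.

The relation~\eqref{eq:relation} was studied for general $k$ by
Ma~\cite{Ma:2020}, who proved that it has at most two classes when
$n\ge3k^2-4k+3$. As far as we know, this bound has not been improved. On the
basis of computations for $k\le4$, Ma conjectured~\cite[Conjecture~2.7]{Ma:2020}
that the same conclusion holds for
\begin{equation}
\label{eq:conjecture}
\left\{
\begin{array}{ll}
n\ge k^2-2k+2 & \text{if $k\ge4$ is even,}\\
n\ge k^2-2k+3 & \text{if $k\ge3$ is odd.}
\end{array}
\right.
\end{equation}
The extra letter is needed for $k=3$, where $S_5$ has three classes.

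Our main result, Theorem~\ref{thm:classes}, states that $n\ge k^2-2k+2$ is
enough for every $k\ge4$, whatever its parity. Thus, as soon as the
Erd\H{o}s--Szekeres theorem guarantees that one move is possible, the sign is
the only possible obstruction to sorting a permutation.

We bound the number of classes from below by an invariant and from above by
rewriting every permutation into a canonical one. The rewriting starts from the
lexicographically least element of a class and uses a pattern that it must
avoid. This method was used by Novelli and Schilling~\cite{NS:2008} for the
forgotten relation, and by Ma for the present one. The main work here is to find
a small configuration, called a \emph{seed}, which is flexible enough to absorb
all the other letters one at a time.

Section~\ref{sec:invariants} fixes notation and gives the lower bounds. Seeds
are defined in Section~\ref{sec:seeds}. In Section~\ref{sec:growth} we prove
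that a seed can be enlarged until it fills the permutation, and in
Section~\ref{sec:existence} that every class contains a permutation with a seed.
The description of the classes follows in Section~\ref{sec:characterization}.

\section{Invariants}
\label{sec:invariants}

Unless stated otherwise, $k\ge4$ and $m=k-1$. Let $\classes(n)$ be the number of
equivalence classes in $S_n$.

We view a permutation $w$ as the set of points $(x,w_x)$, and use the compass
directions NE, NW, SE, SW to compare two points. A \emph{chain} is a monotone
subsequence, listed from left to right, and an $\ell$-chain is a chain with
$\ell$ points. A point \emph{extends} an increasing (resp.\ decreasing) chain if
adding it, at any place, gives a longer increasing (resp.\ decreasing) chain. To
\emph{flip} a $k$-chain is to apply~\eqref{eq:relation} to it.

\begin{remark}
\label{rem:local}
A flip does not change the set of columns or the set of rows occupied by the
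chain. Hence any subset of the points of $w$ can be replaced, within its own
columns and rows, by an equivalent pattern. Moreover, the eight symmetries of
the square send classes to classes. We shall often use the half-turn and the
reflection in the antidiagonal, both of which preserve increasing chains and
decreasing chains.
\end{remark}

\begin{remark}
\label{rem:sign}
A flip is a product of $\lfloor k/2\rfloor$ transpositions. It preserves the
sign if $k$ is $0$ or $1$ modulo $4$, and changes it otherwise.
\end{remark}

\begin{proposition}
\label{prop:lower}
If $3\le n\le m^2$, then $\classes(n)\ge3$. If $n\ge2$ and $k$ is $0$ or $1$
modulo $4$, then $\classes(n)\ge2$.
\end{proposition}

\begin{proof}
An increasing sequence of $m$ decreasing blocks of length $m$ has no $k$-chain.
A pattern of length $n$ in it and the reverse of that pattern are therefore two
classes with one element each, and they do not exhaust $S_n$. The second
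statement follows from Remark~\ref{rem:sign}.
\end{proof}

\section{Seeds and canonical elements}
\label{sec:seeds}

Let $C=c_1\cdots c_M$ be an increasing chain. The \emph{coordinates}
$(i(p),j(p))$ of a point $p\notin C$ are the number of points of $C$ to the left
of $p$ and the number of points of $C$ below $p$. We say that $p$ is \emph{on},
\emph{above}, or \emph{below the diagonal} of $C$ according as $i=j$, $i<j$, or
$i>j$. The points on the diagonal are those that extend $C$.

Suppose that $M\ge k+1$. We say that $p$ lies in the \emph{band} of $C$ if
\begin{equation}
\label{eq:band}
k-1\le i(p)+j(p)\le 2M-k+1.
\end{equation}
We call $p$ \emph{low} if the first inequality fails and \emph{high} if the
second one fails. Condition~\eqref{eq:band} says that the number of points of
$C$ lying SW of $p$ and the number lying NE of $p$ differ by at most $M-k+1$.
The band of a decreasing chain is defined in the same way, using NW and SE.

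A \emph{seed} consists of a chain of length $M\ge k+1$ and a point $q$ of its
band which does not extend it. Its \emph{size} is $M+1$, and it is called
increasing or decreasing according to its chain. For given $M$, an increasing
seed is determined as a pattern by the coordinates of $q$, and we denote it by
$[i,j]$. The \emph{canonical elements} of $S_n$ are the two seeds
\begin{equation}
\label{eq:canonical}
\begin{split}
[k,0]&=2\,3\cdots(k+1)\;1\;(k+2)\cdots n,\\
[k+1,0]&=2\,3\cdots(k+2)\;1\;(k+3)\cdots n.
\end{split}
\end{equation}

\begin{lemma}
\label{lem:move}
Two increasing seeds $[i,j]$ and $[i',j']$ of the same size are equivalent if
$i+j$ and $i'+j'$ have the same parity.
\end{lemma}

\begin{proof}
We begin with two moves for a seed $[i,j]$ with $i>j$. The first one is
\begin{equation}
\label{eq:across}
[i,j]\equiv[i+1,j-1]\qquad\text{if $j\ge1$, $i<M$, and $k\le i+j\le 2M-k$.}
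\end{equation}
Put $s=\min(j,M-i,\lfloor k/2\rfloor)$, so that $s\ge1$ and $0\le k-2s\le i-j$.
Flip the chain formed by $c_{j-s+1},\dots,c_j$, any $k-2s$ of the points
$c_{j+1},\dots,c_i$, and $c_{i+1},\dots,c_{i+s}$. Then $q$ extends the flipped
chain. Omit from this $(k+1)$-chain the point following $q$, and flip the
others. The net effect is that $c_{i+1}$ has moved to the column of $q$ and
$c_j$ to the row of $q$, while the omitted point has coordinates $(i+1,j-1)$.

The second move is
\begin{equation}
\label{eq:along}
[i,j]\equiv[i+1,j+1]\qquad\text{if both are seeds, and $k$ is even or
$i-j\ge2$.}
\end{equation}
Put $s=\min(j,M-i-1,\lfloor k/2\rfloor-1)$ and $g=k-2s-1$, so that
$1\le g\le i-j$. Flip the chain $c_{j-s+1}\cdots c_{j+g}\,c_{i+1}\cdots
c_{i+s+1}$. The flipped chain has a point in the column of $c_{i+1}$ and the row
of $c_{j+1}$, and it remains decreasing if this point is replaced by $q$. Make
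this replacement and flip. Now $c_{i+1}$ has moved to the column of $q$ and
$c_{j+1}$ to the row of $q$, and the replaced point has coordinates $(i+1,j+1)$.

If $k$ is odd and $i-j=1$, then $i+j$ is odd, so both inequalities
in~\eqref{eq:band} are strict and~\eqref{eq:across} applies. Thus we can always
reach a seed to which~\eqref{eq:along} applies, and then a seed with
$i+j\in\{M,M+1\}$. For each of these two values, the seeds with $i>j$ are
connected by~\eqref{eq:across}. This proves the lemma for seeds with $i>j$, and
by symmetry for seeds with $i<j$.

It remains to show that $[k,0]\equiv[0,k]$ and $[k+1,0]\equiv[0,k+1]$. By
Remark~\ref{rem:local} we may take $M=k+1$. The first equivalence comes from
\begin{equation}
2\,3\cdots(k+1)\,1\equiv(k+1)\cdots2\,1\equiv(k+1)\,1\,2\cdots k,
\end{equation}
and it completes the proof when $i+j$ has the parity of $k$. Next, a single flip
gives each of
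\begin{equation}
\label{eq:base}
\begin{split}
[k+1,0]&\equiv(k+1)\,k\cdots2\;(k+2)\;1,\\
[0,k+1]&\equiv(k+2)\;1\;(k+1)\,k\cdots2.
\end{split}
\end{equation}
Read from right to left, the right-hand sides are $[1,k+1]$ and $[k,0]$. These
are equivalent by the case already treated.
\end{proof}

\begin{example}
For $k=4$ and $M=5$, the move~\eqref{eq:across} from $[3,2]$ to $[4,1]$ is
$124356\equiv654321\equiv134526$.
\end{example}

When we apply Lemma~\ref{lem:move}, we say that we \emph{move} $q$, and we keep
the names $C$ and $q$. In particular, we can always move $q$ to \emph{central
position}, by which we mean
\begin{equation}
\label{eq:central}
M\le i+j\le M+1\qquad\text{and}\qquad 1\le j-i\le2.
\end{equation}
In this position $(M-2)/2\le i\le M/2$ and $j\ge(M+1)/2$.

\begin{lemma}
\label{lem:absorb}
Let $C\cup\{q\}$ be an increasing seed in central position, and let $p$ be
another point in the band of $C$. Then $C\cup\{p,q\}$ is equivalent to an
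increasing seed.
\end{lemma}

\begin{proof}
It is enough to bring one of $p,q$ onto the diagonal while the other is in the
band and off the diagonal. Indeed, the first point can then be added to $C$, and
the second still satisfies~\eqref{eq:band}. So assume that $p$ is off the
diagonal.

Move $p$ to $(M,0)$ or $(M-1,0)$, leaving $q$ where it is. At most
$M/2+1\le M-1$ of the other points are to the left of $q$, so $p$ is now SE of
$q$. The sum $i(q)+j(q)$ has therefore changed by at most one, and $q$ is still
in the band. If $q$ is on the diagonal, we are done.

Otherwise move $q$ to $(a+d,a)$, where $d\in\{1,2\}$ and $2a+d\in\{k-1,k\}$.
Since $k\ge4$, we have $a\ge1$ and $a+d\le M-2$. The point $p$ has at least
$M-1$ of the other points to its left and at most one below it. Hence $q$ is NW
of $p$, $i(p)\ge M-2$, and $j(p)\le1$. So $p$ is in the band and off the
diagonal, and can be moved again. Among the points of $C\cup\{p\}$, exactly
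$a+d$ are to the left of $q$ and exactly $a+1$ are below $q$. These two numbers
do not change when $p$ is moved.

If $d=2$, move $p$ to $(0,M)$ or $(0,M-1)$, which puts it NW of $q$. If $d=1$,
move $p$ to $(a+2,a+1)$ or $(a+3,a+1)$, which puts it NE of $q$; these positions
are in the band because $2a+4\le k+3$. In both cases $q$ now has coordinates
$(a+1,a+1)$.
\end{proof}

\begin{lemma}
\label{lem:turn}
Every increasing seed is equivalent to a decreasing seed, and conversely.
\end{lemma}

\begin{proof}
By symmetry and Lemma~\ref{lem:move}, it suffices to treat $[k,0]$ and
$[k+1,0]$. We use induction on $M$. For $M=k+1$, the claim follows
from~\eqref{eq:base} and from $[k,0]\equiv(k+1)\cdots2\,1\;(k+2)$. For $M>k+1$,
the points other than $c_M$ form a seed, and $c_M$ is NE of all of them.
Rearrange them into a decreasing seed, in the mirror image of central position.
Then $c_M$ is in its band, and the mirror image of Lemma~\ref{lem:absorb}
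applies.
\end{proof}

\begin{corollary}
\label{cor:corner}
A seed together with a point lying NE of all its points is equivalent to a seed.
\end{corollary}

\begin{proof}
Make the seed increasing and add the point to its chain.
\end{proof}

\begin{remark}
\label{rem:even}
If $k$ is even, a $(k+1)$-chain can be reversed, by flipping all its points
except the middle one. Reversing the first $k+1$ points of a $(k+2)$-chain
produces a seed.
\end{remark}

\section{Growth of seeds}
\label{sec:growth}

We say that a class \emph{has a seed} if one of its permutations contains a
seed. The next lemma bounds the decreasing chains that can coexist with a long
increasing chain.

\begin{lemma}
\label{lem:bound}
Let $C$ be an increasing chain of length $M\ge k+1$ in a permutation whose class
has no seed of size $M+2$. Let $p_1,\dots,p_\ell$ be points outside $C$, each
low or high, along which $i$ weakly increases and $j$ weakly decreases. Assume
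that $p_t$ is NW of $p_{t+1}$ whenever these two points are both low or both
high. Then
\begin{equation}
\label{eq:bound}
\min\bigl(i(p_1),M-j(p_1)\bigr)+\ell+\min\bigl(j(p_\ell),M-i(p_\ell)\bigr)\le m.
\end{equation}
If both low and high points occur, then $\ell\le m-2$.
\end{lemma}

\begin{proof}
Suppose first that all the points are low, and put $a=i(p_1)$ and
$b=j(p_\ell)$. The claim is that $a+\ell+b\le m$. Take a counterexample with
$\ell$ minimal. Then $\ell\ge2$ because the points are low, and minimality gives
\begin{equation}
a+\ell+b=k,\qquad i(p_2)=a,\qquad j(p_{\ell-1})=b.
\end{equation}
Flip $c_1\cdots c_k$ into $z_1\cdots z_k$. Since $p_1$ and $p_\ell$ are low,
$z_1\cdots z_a\,p_1\cdots p_\ell\,z_{a+\ell+1}\cdots z_k$ is a decreasing
$k$-chain. Flip it. Together with $c_{k+1},\dots,c_M$, it becomes an increasing
chain $c'_1\cdots c'_M$. In the coordinates of this new chain,
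\begin{equation}
\begin{split}
&i(z_{a+1})\ge a+2,\qquad j(z_{a+1})=k-a,\\
&i(z_{a+\ell})=a+\ell,\qquad j(z_{a+\ell})\ge b+2.
\end{split}
\end{equation}
Now flip $c'_2\cdots c'_{k+1}$. The first $a+1$ of the resulting points are NW
of $z_{a+1}$, and the last $b+1$ are SE of $z_{a+\ell}$. With
$z_{a+1},\dots,z_{a+\ell}$ they form a decreasing $(k+2)$-chain. The point
$c'_1$ is SW of this whole chain, so we have a seed of size $k+3$. Adding
$c'_{k+2},\dots,c'_M$ by Corollary~\ref{cor:corner} gives a seed of size $M+2$,
a contradiction.

The case of high points follows by a half-turn. In general, cut the sequence
into $r$ maximal runs of low or of high points, and add the
inequalities~\eqref{eq:bound} for these runs. If $p$ ends one run and $p'$
begins the next, their two terms add up to $j(p)+M-j(p')$ or to $M-i(p)+i(p')$,
and hence to at least $M$. So the left-hand side of~\eqref{eq:bound} is at most
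$rm-(r-1)M\le m-2(r-1)$.
\end{proof}

\begin{example}
The three flips in~\eqref{eq:example} are those of this proof, for $C=12567$ and
$p_1p_2=43$.
\end{example}

\begin{proposition}
\label{prop:growth}
Let $n\ge m^2+1$. Suppose that $w\in S_n$ contains a seed, or that $k$ is even
and $w$ contains a $(k+1)$-chain. Then $w$ is equivalent to a canonical element.
\end{proposition}

\begin{proof}
If the class of $w$ has a seed, we may assume that $w$ contains a seed $S$ whose
size $L$ is maximal in the class. Otherwise let $S$ be the $(k+1)$-chain and
$L=k+1$; we call this the \emph{exceptional case}. By Lemmas~\ref{lem:move}
and~\ref{lem:turn}, it suffices to prove that $R=w\setminus S$ is empty. Suppose
that it is not.

For $p\in R$, let $I$ and $J$ be the numbers of points of $S$ to the left of $p$
and below $p$. They do not change when $S$ is rearranged. Rearrange $S$ into an
increasing seed $C\cup\{q\}$ in central position, so that $M=L-1$. In the
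exceptional case, rearrange it into an increasing chain $C$, with $M=L$. In both
cases Lemma~\ref{lem:bound} applies to $C$. No point of $R$ is in the band of
$C$, by Lemma~\ref{lem:absorb}, or by Remark~\ref{rem:even} and the definition
of a seed in the exceptional case.

A low point is not NE of $q$, so it has $I+J\le k-1$. A high point is not SW of
$q$, so it has $I+J\ge2L-k+1$. Both bounds are clear in the exceptional case.
The same reasoning applies to the mirror image of $w$. Therefore every point of
$R$ satisfies
\begin{equation}
\label{eq:cross}
|I+J-L|\ge L-k+1\qquad\text{and}\qquad|I-J|\ge L-k+1.
\end{equation}
The two left-hand sides add up to $\max(|2I-L|,|2J-L|)\le L$, so $L\le2k-2$. If
$L=2k-2$, we are not in the exceptional case, and after a symmetry some point of
$R$ has $(I,J)=(0,k-1)$. Put $S$ in increasing central position again. Then
$j(q)\ge k-1$, so this point lies below $q$ and has coordinates $(0,k-1)$, which
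are in the band. We conclude that $L\le2k-3$, and hence
\begin{equation}
\label{eq:supply}
|R|\ge(m-1)^2+1.
\end{equation}

By~\eqref{eq:cross}, the points of $R$ fall into four types. A low point is
\emph{western} if $I<J$ and \emph{southern} if $I>J$. A high point is
\emph{northern} if $I<J$ and \emph{eastern} if $I>J$. We push each type slightly
towards the center, by replacing $(I,J)$ with
\begin{equation}
\begin{array}{|c|c|c|c|}
\hline
\text{western}&\text{southern}&\text{northern}&\text{eastern}\\ \hline
(I+1/3,\,J)&(I,\,J+1/3)&(I,\,J-1/3)&(I-1/3,\,J)\\ \hline
\end{array}
\end{equation}
Order $R$ horizontally by the first of these numbers and vertically by the
second, breaking ties by the true positions of the points. By~\eqref{eq:supply}
and the Erd\H{o}s--Szekeres theorem, some sequence $D$ of $m$ points is monotone
for these two orders. The construction commutes with the symmetries of the
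square, so we may assume that $D$ is decreasing, with $S$ arranged as above.

Along $D$, the numbers $I$ and $i$ weakly increase, while $J$ and $j$ weakly
decrease. Let $p,p'$ be consecutive points of $D$ that are both low. If they
have the same type, then $p$ is NW of $p'$. Otherwise $p$ is western and $p'$ is
southern, and the perturbation forces
\begin{equation}
\label{eq:strict}
I(p)<I(p')\qquad\text{and}\qquad J(p)>J(p'),
\end{equation}
so again $p$ is NW of $p'$. The same holds for high points. Thus
Lemma~\ref{lem:bound} applies to $D$. Since $D$ has $m$ points, they are all low
or all high, and after a half-turn we may assume that they are low.
By~\eqref{eq:bound}, the first point has $i=0$ and the last has $j=0$. So $D$
consists of $\alpha\ge1$ western points followed by $\beta\ge1$ southern points,
where $\alpha+\beta=m$.

Let $p$ be the last western point and $p'$ the first southern point, and put
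$t=\max(I(p),J(p'))+1$. By~\eqref{eq:strict} we have $t\le\min(J(p),I(p'))$.
Outside the exceptional case, low points have $I+J\le k-1$ and $|I-J|\ge3$, so
that $t\le(k-2)/2<i(q)<j(q)$ and $q$ is NE of $c_t$. In all cases, then, $c_t$
occupies the $t$-th column and the $t$-th row of $S$. It follows that $c_t$
extends $D$, between $p$ and $p'$.

Since $j(p)\ge t$ and $i(p')\ge t$, Lemma~\ref{lem:bound}, applied to the two
parts of $D$, gives $\alpha+t\le m$ and $\beta+t\le m$. Hence $\alpha\ge t$ and
$\beta\ge t$. Flip the $k$-chain $D\cup\{c_t\}$. Its first $t+1$ points are now
weakly to the left of and weakly below the old position of $c_t$. With
$c_{t+1},\dots,c_M$ they form an increasing chain of length $M+1$. In the
exceptional case, Remark~\ref{rem:even} gives a seed. Otherwise both coordinates
of $q$ have increased by one, and we have a seed of size $L+1$. Either
conclusion is a contradiction.
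\end{proof}

\section{Existence of seeds}
\label{sec:existence}

We now show that the hypothesis of Proposition~\ref{prop:growth} can always be
met. The first step is to produce a $(k+1)$-chain. Call a set of points
\emph{tight} if no equivalent pattern contains a $(k+1)$-chain.

\begin{lemma}
\label{lem:two}
A tight set contains no two disjoint $k$-chains. If it contains an increasing
and a decreasing $k$-chain, then $k$ is odd and they meet in the middle point of
the decreasing one.
\end{lemma}

\begin{proof}
Let $a_1\cdots a_k$ and $b_1\cdots b_k$ be disjoint chains. We may assume that
both are increasing. For each $t$, one of $a_t,b_t$ is NW of the other, since
otherwise there is a $(k+1)$-chain. If $a_t$ is NW of $b_t$ while $b_{t+1}$ is
NW of $a_{t+1}$, then $a_t$ is SW of $b_{t+1}$ and $b_t$ is SW of $a_{t+1}$, so
we can exchange the tails of the chains. Hence we may assume that $a_t$ is NW of
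$b_t$ for all $t$. After both chains are flipped, the first point of the first
chain extends the second, a contradiction.

Next let an increasing $k$-chain $B$ meet a decreasing chain $z_1\cdots z_k$ in
a point $z_t$ which is not its middle point. After a half-turn, $t\le k/2$. If
at least $t+1$ points of $B$ are to the left of $z_{t+1}$ and at least $t+1$ are
above it, flip $B$. Its first $t+1$ points and $z_{t+1},\dots,z_k$ then form a
$(k+1)$-chain. Otherwise, after a reflection in the antidiagonal, at least $k-t$
points of $B$ are below $z_{t+1}$. They are also to the left of $z_t$. Flip
$z_1\cdots z_k$. As $k-t\ge t$, its last $t+1$ points are then NE of these $k-t$
points, and we again get a $(k+1)$-chain.
\end{proof}

The $r$-th \emph{level} of a set of points consists of the points at which the
longest decreasing chain ending there has length $r$. Levels are increasing
chains. A point of level $r$ has a point of each smaller level to its NW, and no
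point of any other level. Consequently, if no point extends a level $A$, then
the smaller levels lie above the diagonal of $A$ and the larger levels lie below
it.

A \emph{grid} is a disjoint union of increasing $m$-chains, its \emph{strands},
that contains no increasing $k$-chain. The $y$-th points of the strands form the
\emph{layer} $K_y$. In all our grids the strands will be levels, up to a
symmetry, so they occur in the same order in every layer.

\begin{lemma}
\label{lem:grid}
Let $R$ be a grid.
\begin{enumerate}
\item[(a)] Each layer is a decreasing chain.
\item[(b)] If $z\notin R$ and $R\cup\{z\}$ has no increasing $k$-chain, then $z$
extends a layer.
\item[(c)] Let $A$ be an increasing $k$-chain disjoint from $R$ such that
$A\cup R$ is tight. In the coordinates of $A$, each point of $K_y$ has $i\ne j$
and $\min(i,j)\le y\le\max(i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two increasing points in $K_y$ would give an increasing chain of length
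$y+(m-y+1)=k$, which proves (a). For (b), let $y\le m$ be the length of the
longest increasing chain ending at $z$. Then no point of $K_y$ is SW or NE of
$z$. For (c), the point cannot extend $A$, and combining its strand with $A$
gives increasing chains of lengths $y+k-\max(i,j)$ and $\min(i,j)+k-y$.
\end{proof}

\begin{lemma}
\label{lem:half}
Let $k=2h+1$. Let $A=a_1\cdots a_k$ be an increasing chain and $R$ a grid
disjoint from it such that $A\cup R$ is tight. Suppose that $r$ strands lie above
the diagonal of $A$. Then some decreasing chain, with one point in each of these
strands, lies to the left of $a_h$ and above $a_{h+2}$. Moreover $r\le h-1$.
\end{lemma}

\begin{proof}
Flip $A$ into $z_1\cdots z_k$. The point $z_h$ is in the column of $a_h$ and the
row of $a_{h+2}$. By Lemmas~\ref{lem:two} and~\ref{lem:grid}(b), it extends a
layer. A point above the diagonal and SE of $z_h$ would have coordinates
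$(h,h+1)$ and would extend $z_1\cdots z_k$. So the $r$ points of this layer in
the given strands are NW of $z_h$. With $z_h,\dots,z_k$ they form a chain, whence
$r+h+2\le k$.
\end{proof}

\begin{proposition}
\label{prop:longer}
No permutation of length $n\ge m^2+1$ is tight.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:local} we may take $n=m^2+1$. Suppose that $w$ is tight and
lexicographically least in its class. Then $w$ has no decreasing $k$-chain, so
it has at most $m$ levels. By Lemma~\ref{lem:two}, one level $A=a_1\cdots a_k$
has $k$ points, and the others are the strands of a grid $R$ with $m-1$ strands.
Each strand lies on one side of the diagonal of $A$. If $k=2h+1$, then
Lemma~\ref{lem:half} and its half-turn allow only $2h-2$ strands, whereas there
are $2h-1$.

Let $k$ be even, and flip $A$ into $Z=z_1\cdots z_k$. By Lemma~\ref{lem:two},
there is now no increasing $k$-chain. So $z_2$ extends a layer $K$ and $z_{k-1}$
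extends a layer $K'$. If $z_1z_2K$ and $K'z_{k-1}z_k$ were both decreasing, they
would be disjoint $k$-chains or would combine into a $(k+2)$-chain. Hence, after
a half-turn, some $p\in R$ is NW of $z_2$. As $p$ does not extend $Z$, it is SW
or NE of $z_1$, and after a reflection in the antidiagonal it is SW of $z_1$.
Thus $p$ has coordinates $(0,k-1)$ with respect to $A$, and its strand is above
the diagonal. Take $p$ to be the last point of its strand with these
coordinates.

Since $z_1$ does not extend this strand, $p$ has a successor $p'$ in it, and
$p'$ is not NE of $z_1$. It is not NW of $z_1$ by tightness, and not SW of $z_1$
by the choice of $p$. So $p'$ is SE of $z_1$ and $i(p')<j(p')=k-1$. No point
lies NW of $p$, because $p\,z_2\cdots z_k$ is a $k$-chain. So $p$ comes first in
its layer, and therefore $p'$ comes first in its layer $K_y$, where $y\ge2$. It
follows that $z_1K_y$ is a decreasing $m$-chain.

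We claim that $a_y$ or $a_{y+1}$ extends $K_y$. If not, Lemma~\ref{lem:grid}(c)
shows that one point of $K_y$ has $\max(i,j)=y$ and another has $\min(i,j)=y$.
Follow the first $y$ points of the strand of the former by $a_{y+1}\cdots a_k$,
and precede the last $k-y$ points of the strand of the latter by
$a_1\cdots a_y$. These are disjoint $k$-chains in $A\cup R$, contrary to
Lemma~\ref{lem:two}. So some $a_s$ with $s\ge2$ extends $K_y$, and $s\ne k$
because $a_k$ is NE of $p'$.

Finally, flip $p\,z_2\cdots z_k$. This gives an increasing $k$-chain and
restores the points $a_2,\dots,a_{k-1}$. The resulting permutation also contains
the decreasing $k$-chain formed by $z_1$, $K_y$, and $a_s$. Since $k$ is even,
this contradicts Lemma~\ref{lem:two}.
\end{proof}

For even $k$ nothing more is needed. In the rest of this section $k=2h+1$, so
that $m=2h$ and $h\ge2$. In a class without seeds, a point off the diagonal of
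an increasing chain of length at least $k+1$ is low or high. Hence
Lemma~\ref{lem:bound} applies to every decreasing chain of such points.

\begin{lemma}
\label{lem:disjoint}
If a permutation contains a $(k+1)$-chain and a $k$-chain that are disjoint, or
three disjoint $k$-chains, then its class has a seed.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:two} reduces the second case to the first. Suppose that there is
no seed. We may assume that the $(k+1)$-chain $C$ is increasing and the
$k$-chain $B$ is decreasing. By Lemma~\ref{lem:bound}, some $e\in B$ lies in the
band of $C$. It must have coordinates $(t,t)$, with $h\le t\le h+2$. Consider
the chain $C\cup\{e\}$, of length $M=2h+3$. The points of $B$ before $e$ are off
its diagonal and have $\min(j,M-i)\ge h+1$. By~\eqref{eq:bound} there are at
most $h-1$ of them. In the same way, at most $h-1$ points of $B$ come after $e$.
This contradicts $|B|=2h+1$.
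\end{proof}

We shall use Greene's theorem~\cite{Greene:1974}: to each $w\in S_n$ there
corresponds a partition $\lambda$ of $n$ such that $\lambda_1+\dots+\lambda_r$ is
the largest size of a union of $r$ increasing chains of $w$, for every $r$. The
number of parts of $\lambda$ is the length of a longest decreasing chain.

\begin{proposition}
\label{prop:odd}
If $k\ge5$ is odd and $n\ge m^2+1$, then every class of $S_n$ has a seed.
\end{proposition}

\begin{proof}
Consider a class without seeds.

\smallskip
\noindent\emph{Step 1: reduction to $m-1$ chains.}
Choose $w$ in the class and a chain $C$ of $w$ whose length is maximal over the
class. By symmetry we may assume that $C$ is increasing, and $|C|\ge k+1$ by
Proposition~\ref{prop:longer}. Suppose that $w$ has a decreasing $k$-chain $B$.
By Lemma~\ref{lem:disjoint}, $|C|=k+1$ and $B$ meets $C$. The other $m$ points
of $B$ are off the diagonal, so by Lemma~\ref{lem:bound} they are all low or all
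high, say low. Then all of $B$ is SW of $c_{k-1}$, and flipping $B$ creates a
chain of length $k+3$. This contradicts the choice of $C$.

Hence the partition $\lambda$ of $w$ has at most $m$ parts, and
$\lambda_1\ge m+2$. Whether $\lambda_m\ge m$ or $\lambda_m\le m-1$, the first
$m-1$ parts add up to at least $m(m-1)+2$. So $w$ contains a union $V$ of $m-1$
increasing chains with
\begin{equation}
\label{eq:V}
|V|\ge m(m-1)+2.
\end{equation}
From now on we only use the points of $V$. By a \emph{decomposition} we mean a
partition of $V$ into at most $m-1$ increasing chains. The levels of $V$ form a
decomposition.

\smallskip
\noindent\emph{Step 2: no decomposition has a chain of length at least $k+2$.}
Let $C$ be a longest chain occurring in any decomposition, and suppose that its
length is $M=k+c$ with $c\ge2$. No point of $R=V\setminus C$ extends $C$, so all
these points are low or high. The decreasing chains of $R$ have at most $m-2$
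points, and its increasing chains have at most $m$ points by
Lemma~\ref{lem:disjoint}.

For a low point $p$, let $f(p)$ be the maximum of $\ell+\max(i(p_1)-2,0)$ over
all decreasing chains $p_1\cdots p_\ell$ of low points ending at $p$. Then $f$
increases strictly along decreasing chains, and $1\le f\le m-2$
by~\eqref{eq:bound}. So the low points are partitioned into increasing chains
$P_s=f^{-1}(s)$, for $1\le s\le m-2$. Reflection in the antidiagonal gives a
similar partition of the high points into chains $Q_s$. The definition of $f$
and~\eqref{eq:bound} give
\begin{equation}
\begin{array}{lll}
i\le s+1, & j\le m-s & \text{on $P_s$,}\\
i\ge s+c+1, & j\ge m-s+c & \text{on $Q_s$.}
\end{array}
\end{equation}
Thus each $P_sQ_s$ is an increasing chain, with at most $m$ points. Since
$|R|\ge m(m-2)-(c-1)$, one of the values $s=h-1$ and $s=h$ satisfies
\begin{equation}
|P_s|+|Q_s|\ge m-\lfloor(c-1)/2\rfloor\ge m-c+2.
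\end{equation}
For this $s$, both coordinates are at most $h+1$ on $P_s$ and at least $h+c$ on
$Q_s$. So for $h+1\le t\le h+c$ we have two disjoint increasing chains
\begin{equation}
P_s\,c_{t+1}\cdots c_M\qquad\text{and}\qquad c_1\cdots c_t\,Q_s,
\end{equation}
of total length at least $2k+1$. With the other chains $P_{s'}Q_{s'}$ they form
a decomposition, so the maximality of $M$ gives $|P_s|\le h+1$ and
$|Q_s|\le h+1$. The second chain therefore has at most $k+1$ points for $t=h+1$,
and at least $k$ points for $t=h+c$. For some $t$ it has $k$ or $k+1$ points,
and this contradicts Lemma~\ref{lem:disjoint}.

\smallskip
\noindent\emph{Step 3: no level of $V$ has length $k+1$.}
Suppose that $C$ is such a level. By Step~2, no point extends $C$.
By~\eqref{eq:V} and Lemma~\ref{lem:disjoint}, the other levels are the $2h-2$
strands of a grid. After a half-turn, at least $h-1$ of them lie above the
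diagonal. Let $D$ be the one among these that comes last in the layers. Each
point of $D$ ends a decreasing chain of $h-1$ points above the diagonal, so it
has $\min(j,k+1-i)\le h+1$ by~\eqref{eq:bound}. Write $D=PQ$, where $P$ is low
and $Q$ is high. Using $i<j$, we obtain
\begin{equation}
\label{eq:PQ}
\begin{array}{lll}
i\le h-1, & j\le h+1 & \text{on $P$,}\\
i\ge h+1, & j\ge h+3 & \text{on $Q$.}
\end{array}
\end{equation}
After a reflection in the antidiagonal, $|P|\ge h$. We may replace $C$ and $D$
by $P\,c_{t+1}\cdots c_{k+1}$ and $c_1\cdots c_t\,Q$ for $t=h+1$, and also for
$t=h$ if all of $P$ is below $c_{h+1}$. By Step~2, it follows that $|P|\le h+1$
and that at most $h$ points of $D$ are below $c_{h+1}$.

Flip $C\setminus\{c_{h+2}\}$ into $z_1\cdots z_k$. Then $z_{h+1}=c_{h+1}$, and
$z_h$ is in the column of $c_h$ and the row of $c_{h+3}$. By~\eqref{eq:PQ},
$Pz_hQ$ is an increasing $k$-chain. At least $h+1$ of its points are to the left
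of $c_{h+1}$, at least $h+1$ are above $c_{h+1}$, and at least $h$ are above
$c_{h+2}$. Flip it. Its first $h+1$ points and $z_{h+1},\dots,z_k$ now form a
decreasing $(k+1)$-chain. Either $h$ or $h+1$ points of this chain are NW of
$c_{h+2}$, exactly $h$ are SE of it, and $z_{h+1}$ is SW of it. So this chain
and $c_{h+2}$ form a seed, a contradiction.

\smallskip
\noindent\emph{Step 4: two levels of length $k$.}
By the previous steps, \eqref{eq:V}, and Lemma~\ref{lem:disjoint}, exactly two
levels $A=a_1\cdots a_k$ and $B=b_1\cdots b_k$ have $k$ points, and the others
are the $2h-3$ strands of a grid $R$. By Lemma~\ref{lem:disjoint} again, both
$A\cup R$ and $B\cup R$ are tight. Let $A$ be the smaller level, so that no
point of $B$ is NW of a point of $A$. Denote by $a'_1\cdots a'_k$ and
$b'_1\cdots b'_k$ the results of flipping $A$ and $B$.

Suppose first that some level $d_1\cdots d_m$ lies between $A$ and $B$. Using
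subscripts to distinguish the two systems of coordinates, we get from
Lemma~\ref{lem:grid}(c)
\begin{equation}
j_A(d_t)\le t\le i_A(d_t)\qquad\text{and}\qquad i_B(d_t)\le t\le j_B(d_t).
\end{equation}
Hence $d_h$ and $d_{h+1}$ are both SE of $a'_h$ and NW of $b'_{h+2}$. By the
half-turn of Lemma~\ref{lem:half}, some $d_t$ has $i_A\ge h+2$ and
$j_A\le h-1$. Put $d=d_h$ if $t\le h$, and $d=d_{h+1}$ otherwise. Then $d$ is SE
of $a'_{h+1}$, so
\begin{equation}
a'_1\cdots a'_{h+1}\;d\;b'_{h+2}\cdots b'_k
\end{equation}
is a decreasing $(k+1)$-chain. The other one of $d_h,d_{h+1}$ does not extend
it, and has $h$ or $h+1$ of its points to the NW and $h$ to the SE. This is a
seed.

So no level lies between $A$ and $B$. After a half-turn, which exchanges the
names $A$ and $B$, we may assume that $h-1$ strands lie above both diagonals.
Lemma~\ref{lem:half} gives a decreasing $(h-1)$-chain $U\subset R$ to the left of
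$a_h$ and above $a_{h+2}$. If one of
\begin{equation}
a_1\cdots a_{h+3}\,b_{h+3}\cdots b_k\qquad\text{and}\qquad
b_1\cdots b_{h-1}\,a_{h-1}\cdots a_k
\end{equation}
were an increasing chain, then in its coordinates the points of $U$ would have
$i\le h$ and $j\ge h+2$. Inequality~\eqref{eq:bound} would give
$(h-1)+(h+2)\le2h$, which is false. The same argument applies with $A$ and $B$
exchanged. Hence $a_t$ is NW of $b_t$ for $t=h-1$ and for $t=h+3$, and therefore
$a'_{h-1}$ is NW of $b'_{h-1}$. After flipping $A$ and $B$ we thus have the
disjoint chains
\begin{equation}
a'_1\cdots a'_{h-1}\,b'_{h-1}\cdots b'_k\qquad\text{and}\qquad
U\,a'_h\cdots a'_k,
\end{equation}
of lengths $k+1$ and $k$. This contradicts Lemma~\ref{lem:disjoint}.
\end{proof}

\begin{corollary}
\label{cor:upper}
For $k\ge4$ and $n\ge m^2+1$, every class contains one of the canonical
elements~\eqref{eq:canonical}. In particular, $\classes(n)\le2$.
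\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:growth} with Proposition~\ref{prop:longer} if $k$
is even, and with Proposition~\ref{prop:odd} if $k$ is odd.
\end{proof}

\section{Characterization of the classes}
\label{sec:characterization}

It remains to decide when the two canonical elements are equivalent.

\begin{theorem}
\label{thm:classes}
Let $k\ge4$ and $n\ge(k-1)^2+1$. If $k$ is $0$ or $1$ modulo $4$, then two
permutations of $S_n$ are equivalent if and only if they have the same sign. If
$k$ is $2$ or $3$ modulo $4$, then all permutations of $S_n$ are equivalent. Both
statements fail for $3\le n\le(k-1)^2$.
\end{theorem}

\begin{proof}
The first and the last assertions follow from Corollary~\ref{cor:upper},
Remark~\ref{rem:sign}, and Proposition~\ref{prop:lower}.

Let $k$ be $2$ or $3$ modulo $4$, so that $k\ge6$ and $n\ge3k-1$. We use a
sequence of four flips due to Ma~\cite[proof of Lemma~2.5]{Ma:2020}. Consider a
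permutation $uv\,XY\cdots x\cdots y\cdots$, where $\{u,v\}=\{1,2\}$,
$X=3\cdots k$, and $Y=(k+1)\cdots(2k-2)$. Flip $uXx$ and $vYy$, and let
$\overline{X}$ and $\overline{Y}$ be the reversed blocks. Then flip
$x\overline{X}v$ and $y\overline{Y}u$. The result is
\begin{equation}
uv\,XY\cdots x\cdots y\cdots\;\equiv\;vu\,XY\cdots y\cdots x\cdots.
\end{equation}
Hence two permutations that begin with $1\,2\cdots(2k-2)$ are equivalent if they
have the same sign. Flipping the last $k$ letters of the identity changes the
sign, so all permutations with this prefix are equivalent. Among them are the
seeds $[n-1,2k-2]$ and $[n-1,2k-1]$. By Lemma~\ref{lem:move}, these are
equivalent to the two canonical elements, and Corollary~\ref{cor:upper} completes
the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:classes} contains Ma's conjecture~\eqref{eq:conjecture} for all
$k\ge4$. For $k=3$, Remark~\ref{rem:local} reduces the conjecture to the
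statement that $S_6$ is a single class, which is part of the computer
verification reported in~\cite{Ma:2020}.
\end{remark}

The theorem also determines the classes of every coarser relation of the same
kind. For $\Pi\subset S_k$, the \emph{$\Pi$-equivalence} is generated by
rearranging a subsequence that forms a pattern of $\Pi$ into any other pattern
of $\Pi$.

\begin{corollary}
Let $k\ge4$ and $n\ge(k-1)^2+1$, and let $\Pi\subset S_k$ contain $12\cdots k$
and $k\cdots21$. If all patterns of $\Pi$ are even, then the $\Pi$-classes of
$S_n$ are the even and the odd permutations. Otherwise $S_n$ is a single class.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:classes}, permutations of the same sign are
$\Pi$-equivalent. Replacing a pattern by another changes the sign exactly when
the two patterns have different signs.
\end{proof}

\end{document}
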